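\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Killing vector fields and isometries of the\\ Weinhold metrics of real gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\sc Abstract}. We determine the continuous symmetries of the
Weinhold metrics, at fixed particle number and at fixed volume, for classical
gases with an arbitrary stable and regular pair potential in two or more
dimensions. The first metric has a Killing vector field, even locally, only
if the gas is ideal or has a pure hard-core interaction. The second has one
only if the gas is ideal. Among all gases with a convergent virial expansion,
one Killing vector field for each metric characterizes the ideal gas with
constant heat capacity. For the van der Waals gas we prove that both isometry
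groups are trivial, discrete isometries included. We also give global
isometric embeddings for the ideal and van der Waals gases.\\[1ex]
{\sc Resumen}. Determinamos las simetr\'{\i}as continuas de las m\'etricas de
Weinhold, a n\'umero de part\'{\i}culas fijo y a volumen fijo, para gases
cl\'asicos con un potencial de pares estable y regular en dos o m\'as
dimensiones. Entre los gases con desarrollo del virial convergente, s\'olo el
gas ideal de capacidad calor\'{\i}fica constante admite un campo de Killing
para cada m\'etrica. Ambos grupos de isometr\'{\i}as del gas de van der Waals
son triviales. Construimos adem\'as encajes isom\'etricos globales.\\[2ex]
PACS: 02.40.Ky; 05.70.-a; 05.70.Ce

\section*{1. Introduction}

Weinhold \cite{W} observed that the second derivatives of the internal energy
define a scalar product at each equilibrium state. For a simple fluid it
induces Riemannian metrics $g_1$ and $g_2$ on the surfaces $N={\rm const.}$
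and $V={\rm const.}$, and both are flat for the monatomic ideal gas
\cite{NS,TM}. Montesinos-Vel\'azquez \cite{M} computed the Killing vector
fields of that gas, showed that they span the Euclidean algebra
$\mathfrak e(2)$, and embedded one angular period of each surface in
$\mathbb R^3$. He left open the isometry groups of the van der Waals gas and
of other systems.

Later work has dealt mostly with curvature. Santoro and Preston \cite{SP} gave
flatness criteria for $g_1$ and studied its curvature for the van der Waals
and Berthelot gases. Flat thermodynamic metrics of non-ideal systems appear in
Refs.\ \cite{ABP,GMT}. Preston and Vargo \cite{PV} found the Killing fields of
Mruga{\l}a's metric on the ambient contact space, which does not depend on the
substance. The result closest to ours is due to Rodrigo and Vega \cite{RV}.
Working order by order in the virial expansion, with heat capacity $3/2$ in
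the dilute limit, they showed that only the ideal gas makes both Ruppeiner
metrics $g_1/T$ and $g_2/T$ flat. We borrow their idea of comparing the
conditions that the two metrics impose on one virial coefficient. Flatness
criteria do not answer the question of Ref.\ \cite{M}, however, because a
curved surface can have Killing fields and discrete isometries.

Here we answer that question. In Sect.\ 2 we prove a converse of the result of
Ref.\ \cite{M} that needs only one local Killing field for each metric
(Theorem 1), and we find both Killing algebras for classical gases with pair
interactions (Theorem 2). The heat capacity may depend on the temperature
throughout that section. In Sect.\ 3 we find the full isometry groups of the
van der Waals gas (Theorem 3). Sect.\ 4 contains the embeddings.

\section*{2. Killing vector fields}

We set Boltzmann's constant equal to one and write $\rho=N/V$, $t=\ln T$ and
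$x=\ln\rho$. The Helmholtz free energy is
\begin{equation}
F=N\,[f_0(T)+T\ln\rho+T\phi(t,\rho)],
\end{equation}
and $c=-T\,d^2f_0/dT^2$ is the heat capacity per particle in the dilute limit.
The metrics are $g_1=-F_{TT}\,dT^2+F_{VV}\,dV^2$ and
$g_2=-F_{TT}\,dT^2+F_{NN}\,dN^2$. Dropping the constant factors $N$ and $V$,
respectively, we have
\begin{gather}
g_1=e^{t}(E\,dt^2+G\,dx^2),\qquad g_2=e^{x}g_1,\label{metrics}\\
E=c-\phi_t-\phi_{tt},\qquad G=1+\phi_x+\phi_{xx}.\nonumber
\end{gather}
By a {\em gas} we mean a system with the following properties.
\begin{itemize}
\item The function $c(t)$ is positive and real analytic on $\mathbb R$.
\item The function $\phi$ is real analytic on a connected open set $M$ of
states $(t,\rho)$, on which $E,G>0$.
\item Each $t_0\in\mathbb R$ lies in an open interval $J$ such that, for some
$\delta>0$, $J\times(0,\delta)\subset M$ and $\phi$ extends analytically to
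$J\times(-\delta,\delta)$ with $\phi(t,0)=0$.
\end{itemize}
Thus $\phi=\sum_{m\ge1}\phi_m(t)\rho^m$ at low density, the $\phi_m$ are
analytic on $\mathbb R$, and $\phi_1=B$ is the second virial coefficient. The
gas is {\em ideal} if $\phi=0$. We say that a metric {\em has a Killing field}
if ${\cal L}_Xg=0$ has a nonzero solution $X$ on some open subset of $M$,
however small. In this section a prime or $D$ denotes $d/dt$.

Put $\epsilon=0$ for $g_1$ and $\epsilon=1$ for $g_2$. The Gaussian curvatures
$K_1$ and $K_2$ are given by
\begin{equation}\label{K}
K=-\frac{e^{-t-\epsilon x}}{2\sqrt{EG}}
\left[\partial_t\frac{G+G_t}{\sqrt{EG}}
+\partial_x\frac{\epsilon E+E_x}{\sqrt{EG}}\right].
\end{equation}
Hence $K_1$ and $\rho K_2$ are analytic up to $\rho=0$, where both equal
\begin{equation}\label{K0}
K_0(t)=-\frac{e^{-t}}{4}\left(\frac1c\right)'
=-\frac14\,\frac{d}{dT}\,\frac1c .
\end{equation}
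Suppose that $c$ is constant and $\phi=\phi_m\rho^m+O(\rho^{m+1})$. To this
order $E=c-\rho^mD(D+1)\phi_m$ and $G=1+m(m+1)\phi_m\rho^m$, and (\ref{K})
gives
\begin{align}
K_1&=-\frac{e^{-t}}{4c^2}\,\rho^{m}\,{\cal P}_m(D)\phi_m+O(\rho^{m+1}),
\label{K1}\\
K_2&=-\frac{e^{-t}}{4c^2}\,\rho^{m-1}\,{\cal Q}_m(D)\phi_m+O(\rho^{m}),
\label{K2}
\end{align}
where
\begin{align}
{\cal P}_m(s)&=s\,[s^2+(1+2cm)s-cm(m-1)],\\
{\cal Q}_m(s)&=(s+cm)\,[s(s+1)-cm(m+1)].
\end{align}

A Killing field annihilates the scalars $K$, $|\nabla K|^2$ and $\Delta K$.
Where it does not vanish we therefore have the classical conditions \cite{Da}
\begin{equation}\label{inv}
dK\wedge d|\nabla K|^2=0,\qquad dK\wedge d\Delta K=0 .
\end{equation}
By analyticity they then hold on all of $M$, so we may examine them at low
density. No assumption on the behavior of the field there is needed.

\begin{lemma}
Suppose that one of the metrics (\ref{metrics}) has a Killing field, and that
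its curvature is $K=K_*+k(t)\rho^j+O(\rho^{j+1})$, with $K_*$ constant and $j$
an integer.

(a) If $j=0$ and $\epsilon=1$, then $k$ is constant.

(b) If $j\ne0$, then on each interval where $k\neq0$ the function $\ell=k'/k$
satisfies
\begin{equation}\label{first}
\ell^2/c+j^2=\lambda\,e^{t}\,|k|^{-\epsilon/j}
\end{equation}
with a constant $\lambda>0$. If $c$ is constant, there is also a constant
$\nu$ with
\begin{equation}\label{second}
\ell'=\nu\,(\ell^2+cj^2).
\end{equation}
\end{lemma}

\begin{proof}
The operators $\partial_t$ and $\partial_x=\rho\,\partial_\rho$ preserve the
powers of $\rho$. The terms of lowest order in (\ref{inv}) therefore say that
(\ref{inv}) holds with $K$ replaced by $Y=ke^{jx}$ and the metric replaced by
$e^{t+\epsilon x}(c\,dt^2+dx^2)$. We use this metric in the rest of the proof.

In case (a), $|\nabla Y|^2=e^{-t-x}k'^2/c$, and the first condition gives
$k'^3=0$.

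In case (b), $L=\ln|k|+jx$ satisfies the same two conditions, and
\[
|\nabla L|^2=e^{-t-\epsilon x}(\ell^2/c+j^2).
\]
The equation $dL\wedge d\ln|\nabla L|^2=0$ reads
$[\ln(\ell^2/c+j^2)]'=1-\epsilon\ell/j$, which integrates to (\ref{first}).
For constant $c$ we have $\Delta L/|\nabla L|^2=\ell'/(\ell^2+cj^2)$. This
function depends only on $t$, and its differential is proportional to
$dL=\ell\,dt+j\,dx$. It is therefore constant.
\end{proof}

We consider first the metric at fixed $N$.

\begin{proposition}
Suppose that $g_1$ has a Killing field.

(a) If $c$ is constant, then $g_1$ is flat. In particular, the first nonzero
coefficient $\phi_m$, if there is one, satisfies ${\cal P}_m(D)\phi_m=0$.

(b) If $\inf c>0$, there is a function $\xi$ on $\mathbb R$ such that
\begin{equation}\label{xi}
B'=\tfrac12\xi'-c\,\xi,\qquad \xi''+(1+2c)\,\xi'=0 .
\end{equation}
\end{proposition}

\begin{proof}
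(a) Here $K_0=0$. If $K_1$ does not vanish identically, its leading term is
$k\rho^j$ with $j\ge1$. By (\ref{first}), $k'^2/c=(\lambda e^t-j^2)k^2$ on an
interval, and hence on $\mathbb R$. This forces $k=0$ wherever
$\lambda e^t<j^2$, so $k\equiv0$, a contradiction. The last assertion follows
from (\ref{K1}).

(b) If $c$ is constant, (a) gives $D^2(D+1+2c)B=0$. Thus $B'$ lies in the span
of $1$ and $e^{-(1+2c)t}$. The operator $\frac12D-c$ is invertible on that
span, which proves (\ref{xi}).

If $c$ is not constant, neither is $K_0$. Otherwise, by (\ref{K0}), $1/c$
would be a bounded nonconstant affine function of $T>0$. Choose $t_0$ with
$K_0'(t_0)\ne0$, and near $(t_0,0)$ define
\[
\tau=K_0^{-1}\circ K_1=t+\xi(t)\rho+O(\rho^2),\qquad
\sigma=\int_{t_0}^{\tau}\sqrt{c(s)}\,ds .
\]
Then $(\tau,\rho)$ are coordinates, and $|\nabla\tau|^2$ and $\Delta\sigma$
are analytic up to $\rho=0$. By (\ref{inv}) they depend on $\tau$ alone.
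Evaluating them at $\rho=0$ we obtain
\[
|\nabla\tau|^2=e^{-\tau}/c(\tau),\qquad \Delta\sigma=0 .
\]
To first order, $E=c-(B''+B')\rho$ and $G=1+2B\rho$. The coefficient of $\rho$
in the first equation gives
\begin{equation}\label{aux}
B''+B'=-2c\,\xi'-(c+c')\,\xi .
\end{equation}
Using (\ref{aux}) we find
\[
\sqrt{G/E}\;\sigma_t=1+(B-\tfrac12\xi)\rho+O(\rho^2),\qquad
\sqrt{E/G}\;\sigma_x=c\,\xi\rho+O(\rho^2).
\]
Hence $\Delta\sigma=0$ yields the first equation of (\ref{xi}), and
substitution in (\ref{aux}) yields the second. The second equation is linear
with analytic coefficients, so $\xi$ extends analytically to $\mathbb R$. The
first then holds on $\mathbb R$ as well.
\end{proof}

For the metric at fixed $V$ the conditions are different.

\begin{proposition}
Suppose that $g_2$ has a Killing field. Then $c$ is constant, and the first
nonzero coefficient $\phi_m$, if there is one, satisfies
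$(D-m){\cal Q}_m(D)\phi_m=0$.
\end{proposition}

\begin{proof}
If $c$ is not constant, then $K_2=K_0\rho^{-1}+O(1)$ with $K_0\not\equiv0$.
Apply (\ref{first}) with $j=-1$ on a maximal interval where $K_0\ne0$. It
gives $|(1/c)'|\ge4/\lambda$ there, so the interval has no finite endpoint.
But a positive function on $\mathbb R$ cannot have its derivative bounded away
from zero. Hence $c$ is constant.

Now $K_2$ is analytic up to $\rho=0$, and by Lemma 1(a) its value there is a
constant $K_*$. If $K_2\not\equiv K_*$, let $k\rho^j$, $j\geq 1$, be the
leading term of $K_2-K_*$. The logarithmic derivative of (\ref{first}),
combined with (\ref{second}), gives $(2\nu+1/j)\,\ell=1$. So $\ell$ is
constant, then $\nu=0$ by (\ref{second}), and finally $\ell=j$. Thus $k$ is a
multiple of $e^{jt}$.

By (\ref{K2}), no power lower than $\rho^{m-1}$ occurs in $K_2$. In every case
the coefficient of $\rho^{m-1}$ is therefore a multiple, possibly zero, of
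$e^{(m-1)t}$. This means that ${\cal Q}_m(D)\phi_m$ is a multiple of $e^{mt}$.
\end{proof}

\begin{theorem}
For a gas, each of the metrics $g_1$ and $g_2$ has a Killing field if and only
if the gas is ideal and $c$ is constant.
\end{theorem}

\begin{proof}
If $\phi=0$ and $c$ is constant, both metrics are flat by (\ref{K}).
Conversely, suppose that each has a Killing field. Then $c$ is constant. If
$\phi\ne0$, its first nonzero coefficient is annihilated by both
${\cal P}_m(D)$ and $(D-m){\cal Q}_m(D)$. At the roots of the second
polynomial we have
\begin{gather*}
{\cal P}_m(m)=m^2(m+1)(1+c),\qquad {\cal P}_m(-cm)=c^2m^3(1+c),\\
{\cal P}_m(s)=2c^2m^2(m+1)\quad\text{if}\quad s(s+1)=cm(m+1).
\end{gather*}
All these numbers are positive, so the two polynomials are coprime. Hence
$\phi_m=0$, a contradiction.
\end{proof}

To treat each metric separately we use the behavior of $B$ at high and low
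temperature. We write $f\lesssim h$ if $f\le Ch$ for some constant $C$ and all
small $T$.

\begin{lemma}
Let $1\le c\le c_1<\infty$, and let $B$ be bounded as $T\to\infty$.

(a) If $g_1$ has a Killing field, then either $B$ is constant or
$T^{-3}\lesssim|B|\lesssim T^{-n}$ for some $n$.

(b) If $g_2$ has a Killing field, then $B\to0$ as $T\to\infty$, and either
$B=0$ or $T^{-1}\lesssim|B|\lesssim T^{-n}$ for some $n$.
\end{lemma}

\begin{proof}
(a) Put $\omega(t)=\exp[-\int_0^t(1+2c)]$. The solutions of (\ref{xi}) are
$\xi=\xi_\infty-C\int_t^\infty\omega$ and
\[
B'=-c\,\xi_\infty+C\Big(\tfrac12\,\omega+c\int_t^\infty\omega\Big).
\]
The expression in parentheses tends to zero as $t\to+\infty$, so the
boundedness of $B$ requires $\xi_\infty=0$. For $t\le0$ that expression lies
between $\frac12e^{-3t}$ and a multiple of $e^{-(1+2c_1)t}$. If $C=0$, then
$B$ is constant. Otherwise integration gives the stated bounds.

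(b) By Proposition 2, $c$ is constant and $(D-1){\cal Q}_1(D)B=0$. The
characteristic roots are $1$, $-c$ and $(-1\pm\sqrt{1+8c})/2$. Two are
positive and two are at most $-1$. The positive ones cannot occur in $B$,
because $B$ is bounded as $t\to+\infty$. So $B$ is a combination of terms
$e^{st}$, and $te^{st}$ in the case of a double root, with $s\le-1$.
\end{proof}

The van der Waals, Dieterici, Redlich--Kwong and Berthelot equations have
$B=b-aT^{-\gamma}$ with $a,b>0$ and $\gamma=1,1,\frac32,2$, respectively. By
Lemma 2, neither metric of any of these gases has a Killing field, for any
bounded heat capacity $c\ge1$.

We turn to classical particles in $\mathbb R^d$ with an even measurable pair
potential $u:\mathbb R^d\to\mathbb R\cup\{+\infty\}$. We assume that $u$ is
{\em stable} and {\em regular}:
\[
\sum_{1\le i<j\le n}u({\bf r}_i-{\bf r}_j)\ge-Cn
\quad\text{for all configurations},\qquad
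\int|e^{-u}-1|\,d{\bf r}<\infty .
\]
Under these assumptions $P/T$, where $P$ is the pressure, is given by the
Mayer series $z+\sum_{n\ge2}b_n(T)z^n$ in the activity $z$. The $b_n$ are
integrals of polynomials in the factors $e^{-u({\bf r}_i-{\bf r}_j)/T}-1$, and
the sum is jointly analytic near each point $(T,z)=(T_0,0)$ (see
\cite[Chap.~4]{Ru} and \cite[Sects.~2 and 3]{PU}). Inverting
$\rho=z\,\partial_z(P/T)$ we obtain a gas in our sense, with
\begin{equation}\label{B}
B=\frac12\int\big(1-e^{-u/T}\big)\,d{\bf r}.
\end{equation}
For $M$ we may take the dilute region, or any larger domain to which $\phi$
continues analytically with $E,G>0$. Internal degrees of freedom that do not
affect $u$ change only $c$. Translation contributes $d/2$ to $c$, so $c\ge1$
whenever $d\ge2$. We call $u$ a {\em pure hard core} if it takes only the
values $0$ and $+\infty$ almost everywhere, the latter on a set of positive
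measure.

\begin{theorem}
Let $u$ be stable and regular, and let $c\ge1$ be bounded. At every state, the
Lie algebras of germs of Killing fields are as follows.
\begin{center}
\begin{tabular}{llcc}
\hline
potential & heat capacity $c$ & $g_1$ & $g_2$\\
\hline
zero a.e. & constant & $\mathfrak e(2)$ & $\mathfrak e(2)$\\
pure hard core & constant & $\mathfrak e(2)$ & $0$\\
zero a.e.\ or pure hard core & not constant & $\mathbb R$ & $0$\\
any other & arbitrary & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
For $T\ge1$ we have $|1-e^{-u/T}|\le|1-e^{-u}|$, so $B$ is bounded as
$T\to\infty$ and Lemma 2 applies. For $T\le1$, at points where $u\ge0$,
\[
0\le T(1-e^{-u/T})\le1-e^{-u}.
\]
By dominated convergence these points contribute $o(1/T)$ to (\ref{B}) as
$T\to0$. If $u<0$ on a set of positive measure, it follows that
$e^{\delta/T}\lesssim-B$ for some $\delta>0$. Otherwise $B=o(1/T)$. Neither
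behavior is compatible with $T^{-1}\lesssim|B|\lesssim T^{-n}$.

A Killing field of $g_1$ therefore forces $B$ to be constant. Then $u\ge0$
almost everywhere. The set where $0<u<\infty$ has measure zero, since
otherwise (\ref{B}) would decrease strictly with $T$. In the same way a
Killing field of $g_2$ forces $B=0$, and so $u=0$ almost everywhere. By
Proposition 2 it also forces $c$ to be constant. This proves all the zero
entries.

If $u$ is zero or a pure hard core, the $b_n$ do not depend on $T$, so
$\phi_t=0$. With $d\chi=\sqrt G\,dx$ we get $g_1=e^t(c\,dt^2+d\chi^2)$, whose
curvature is $K_0$. For constant $c$ this metric is flat. For nonconstant $c$
we saw that $K_0$ is not constant. A Killing field annihilates $K_0$, so it
has the form $h\,\partial_\chi$, and the Killing equation reduces to $dh=0$.
Finally, $g_2$ is flat in the first row.
\end{proof}

Both metrics are needed in Theorem 1, and the bound $c\ge1$ in Theorem 2 is
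sharp. Hard spheres show that a Killing field of $g_1$ alone is not enough.
For $g_2$, let $c$ be constant and let $\phi$ depend only on $\zeta=x-ct$.
With $Z=1+\phi_\zeta$ we have $E=c(Z-cZ_\zeta)$, $G=Z+Z_\zeta$ and $P=T\rho Z$.
Completing a square,
\[
g_2=\frac{c}{1+c}\,\frac{dP^2}{P}
+P\left[\frac GZ-\frac{c}{1+c}\,\frac{G^2}{Z^2}\right]d\zeta^2 .
\]
This is a flat cone with radius proportional to $\sqrt P$, an instance of the
known flatness for homogeneous potentials \cite{ABP}. The ideal Bose and Fermi
gases are of this type. For each $c<1$, so is the classical gas with the
stable and regular potential $|{\bf r}|^{-d/c}$.

\section*{3. Isometries of the van der Waals gas}

The absence of Killing fields leaves room for discrete isometries. We now
exclude these for the van der Waals gas, $\phi=-\ln(1-b\rho)-a\rho/T$, with
arbitrary constants $a,b,c>0$. Rescaling $T$ and $\rho$ multiplies the metrics
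by constants, so we take $b=1$ and $a=1/2$. Then
\begin{equation}\label{vdw}
g_1=\frac cT\,dT^2+\frac{q\,d\rho^2}{\rho^2(1-\rho)^2},\qquad
g_2=\rho\,g_1,\qquad q=T-\rho(1-\rho)^2 .
\end{equation}
Both are Riemannian on the region $M_s=\{0<\rho<1,\ q>0\}$ above the spinodal.

\begin{theorem}
Let $O\subset M_s$ be open and connected, and let $\psi$ be a diffeomorphism
of $O$ onto an open subset of $M_s$.

(a) If $\psi$ preserves $g_1$, it is the identity.

(b) If $\psi$ preserves $g_2$, and $O$ contains a rectangle
$J\times(0,\delta)$, it is the identity.

In particular, both isometry groups are trivial, whether the state space is
taken to be $M_s$ or the region above the coexistence curve.
\end{theorem}

\begin{proof}[Proof of (a)]
Introduce
\begin{equation}\label{polar}
r=2\sqrt{cT},\qquad \theta=\frac1{2\sqrt c}\ln\frac{1-\rho}{\rho},\qquad
w=2\sqrt{c\rho}\,(1-\rho),
\end{equation}
so that $g_1=dr^2+(r^2-w^2)\,d\theta^2$ and $K_1=w^2/(r^2-w^2)^2$. We shall
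need
\[
A=w_\theta/w=\sqrt c\,(3\rho-1),\qquad A_\theta=-6c\rho(1-\rho).
\]
The invariant $y=K_1^{-1/2}=r^2/w-w$ has derivatives $y_r=2r/w$,
$y_\theta=-A(y+2w)$ and $y_{\theta\theta}=A^2y-A_\theta(y+2w)$. From these,
\begin{equation}\label{IJ}
|\nabla y|^2=\alpha_1y+\alpha_2+\frac{\alpha_3}{y},\qquad
y\,\Delta y+\tfrac12|\nabla y|^2=\alpha_4y+\alpha_5,
\end{equation}
where the $\alpha_i$ are the following analytic functions of $\rho\in(0,1)$:
\begin{gather*}
\alpha_1=(4+A^2)/w,\qquad \alpha_2=4+4A^2,\qquad \alpha_3=4A^2w,\\
\alpha_4=(6+\tfrac32A^2-A_\theta)/w,\qquad \alpha_5=4+A^2-2A_\theta .
\end{gather*}

In the coordinates $(y,\rho)$ an isometry has the form
$(y,\rho)\mapsto(y,\tilde\rho(y,\rho))$, and it preserves both functions
(\ref{IJ}). With $\beta_i=\alpha_i(\tilde\rho)-\alpha_i(\rho)$ this gives
\begin{equation}\label{beta}
\beta_1y^2+\beta_2y+\beta_3=0,\qquad \beta_4y+\beta_5=0 .
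\end{equation}
Eliminating $y$,
\begin{equation}\label{res}
\beta_1\beta_5^2-\beta_2\beta_4\beta_5+\beta_3\beta_4^2=0 .
\end{equation}
If $\partial\tilde\rho/\partial y\ne0$ somewhere, the pairs
$(\rho,\tilde\rho)$ fill an open set. By analyticity (\ref{res}) then holds on
the whole square $(0,1)^2$. Multiply it by $w(\tilde\rho)^2$ and let
$\tilde\rho\to0$. We get $\alpha_3(\rho)(6+3c/2)^2=0$ for all $\rho$, which is
false.

Hence $\tilde\rho$ is locally independent of $y$, and (\ref{beta}) gives
$\beta_2=\beta_5=0$. So $A^2$ and $A_\theta$ take the same values at $\rho$
and $\tilde\rho$. Since $A^2-\frac32A_\theta=c(1+3\rho)$, we conclude that
$\tilde\rho=\rho$.
\end{proof}

\begin{proof}[Proof of (b)]
We show that the curvature invariants single out the dilute limit. Put
$p=(1-\rho)/q$, so that $(p,\rho)\in(0,\infty)\times(0,1)$ are coordinates on
$M_s$. The conformal relation $\rho K_2=K_1-\frac12\Delta_{g_1}\ln\rho$ gives
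\[
\kappa:=4cK_2=np^2+2cp,\qquad n=1+c(3\rho-1)(1-\rho).
\]
Note that $(np+c)^2=c^2+n\kappa$. In the new coordinates the operators
$U=(1-\rho)\,\partial_T|_\rho$ and $W=(1-\rho)\,\partial_\rho|_T$ are
\[
U=-p^2\partial_p,\qquad
W=(1-\rho)\,\partial_\rho+p\,[(1-\rho)(1-3\rho)p-1]\,\partial_p .
\]
Let $H=1+p\rho(1-\rho)$, so that $T=(1-\rho)H/p$. For the metric $g_2$, define
${\cal I}=\rho(1-\rho)|\nabla\kappa|^2$ and
${\cal J}=\rho(1-\rho)\Delta\kappa$. From (\ref{vdw}),
\begin{align*}
{\cal I}&=\frac{H(U\kappa)^2}{cp}+\rho^2p\,(W\kappa)^2,\\
{\cal J}&=\frac{H\,U^2\kappa}{cp}+\frac{(1+H)\,U\kappa}{2c}
+\rho^2p\,W^2\kappa
+\rho(1-\rho)p\,\big[1+\tfrac12\rho(1-3\rho)p\big]W\kappa .
\end{align*}
Here $U\kappa=-2p^2(np+c)$ and $U^2\kappa=2p^3(3np+2c)$, so $\cal I$ and
$\cal J$ are polynomials in $(p,\rho)$. At $\rho=0$, where $n=n_0:=1-c$, they
are
\[
{\cal I}=4p^3(np+c)^2/c,\qquad {\cal J}=2p^2(2np+c)/c .
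\]
At $\rho=1$, where $n=1$, they are the same expressions multiplied by $1+c$.
On both edges, wherever $p>0$ and $np+c\ne0$, the invariant
$\Theta=2\kappa\,\Delta\kappa/|\nabla\kappa|^2$ therefore has the limit
\begin{equation}\label{Theta}
\Theta=2+\eta-\eta^2,\qquad \eta=\frac{c}{np+c}.
\end{equation}

Take a sequence in $O$ that tends to $(p_0,0)$, where $1/p_0$ is a temperature
of the rectangle. Avoiding finitely many values of $p_0$, we may assume that
$n_0p_0+c$ and the limits $\kappa_0$ and $\Theta_0$ are nonzero. Then
$|\nabla\kappa|^2\to\infty$ along the sequence. A subsequence of the images
under $\psi$ converges to some $(p_*,\rho_*)\in[0,\infty]\times[0,1]$, with
the same limits of the three invariants. Since $\kappa_0\ne0$, we have
$p_*\ne0$.

Suppose that $p_*=\infty$. Then $np=\kappa/p-2c\to-2c$ along the images. For
$c\le1$ this is impossible, because $n>0$ on $(0,1)$. For $c>1$ it implies
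$n(\rho_*)=0$, so that $0<\rho_*<1$, and
\[
W\kappa/p^2\to(1-\rho_*)\,[c(4-6\rho_*)-2c(1-3\rho_*)]=2c(1-\rho_*)\ne0 .
\]
Thus $\cal I$ is at least a positive multiple of $p^5$. The polynomial
$W^2\kappa$ has degree at most four in $p$, and its coefficient of $p^4$ is a
multiple of $n=O(1/p)$. So $W^2\kappa=O(p^3)$. Also $U\kappa=O(p^2)$,
$U^2\kappa=O(p^3)$ and $H=O(p)$, whence ${\cal J}=O(p^4)$. This gives
$\Theta_0=0$, a contradiction.

Hence $0<p_*<\infty$, and $|\nabla\kappa|^2\to\infty$ forces $\rho_*=0$ or
$\rho_*=1$. In the first case $(n_0p_*+c)^2=(n_0p_0+c)^2\ne0$, and in the
second $p_*+c>0$. So (\ref{Theta}) applies, and it gives
\begin{equation}\label{eta}
\eta_*=\eta_0\qquad\text{or}\qquad\eta_*+\eta_0=1 .
\end{equation}

Suppose that $\rho_*=1$. The first alternative implies
$c^2+\kappa_0=c^2+n_0\kappa_0$, which is false. The second is equivalent to
$n_0p_0p_*=c^2$, and so requires $n_0>0$. After the substitution
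$p_*=c^2/(n_0p_0)$, the left side of $p_*^2+2cp_*=n_0p_0^2+2cp_0$ decreases
with $p_0$ and the right side increases. This equation therefore holds for at
most one $p_0$, which we also avoid.

Thus $\rho_*=0$ and $\eta_*=\pm\eta_0$. The minus sign contradicts
(\ref{eta}). Since $\kappa=cp\,(1+1/\eta)$ and $\kappa_0\neq0$, we get
$p_*=p_0$.

Finally, the pair of invariants
$(\kappa,|\nabla\kappa|^{-2})=(\kappa,\rho(1-\rho)/{\cal I})$ is analytic near
$(p_0,0)$, with Jacobian $2(n_0p_0+c)/{\cal I}\ne0$ at that point. It is
therefore injective on a neighborhood $\cal N$ of $(p_0,0)$. By what we have
shown, the open set $O\cap{\cal N}\cap\psi^{-1}({\cal N})$ is not empty, and
$\psi$ is the identity on it. An isometry is determined on a connected domain
by its value and differential at one point, so $\psi$ is the identity on $O$.
\end{proof}

\section*{4. Embedding in flat spaces}

For an ideal gas with constant $c$, each metric equals $dr^2+r^2d\theta^2$ on
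$(0,\infty)\times\mathbb R$, with
\[
(r,\theta)=\Big(2\sqrt{cT},\ \frac{x}{2\sqrt c}\Big)\ \text{for }g_1,\qquad
(r,\theta)=\Big(2\sqrt{\frac{cT\rho}{1+c}},\ \frac{x-ct}{2\sqrt c}\Big)\
\text{for }g_2 .
\]
This is the infinite covering of the punctured plane \cite{NS,ABP}. The maps
of Ref.\ \cite{M} take values in a plane, which is why they are injective only
over one period of $\theta$.

An elementary cone construction removes this restriction. Let $\Gamma(\theta)$
be the parametrization by arc length of the spherical curve
\[
s\longmapsto\frac{(\cos s,\ \sin s,\ \tanh s)}{\sqrt{1+\tanh^2s}},
\]
which has infinite length in both directions. The map
$(r,\theta)\mapsto X=r\,\Gamma(\theta)$ induces $dr^2+r^2d\theta^2$. It has a
continuous inverse on its image, because $r=|X|$ and
$\tanh s=X_3/\sqrt{X_1^2+X_2^2}$. It is thus an isometric embedding of the
whole state space in Euclidean $\mathbb R^3$.

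For the van der Waals gas we use the variables (\ref{polar}) and the map
\begin{equation}\label{mink}
f(T,\rho)=(r\cos\theta,\ r\sin\theta,\ 2\sqrt\rho\,)
\end{equation}
into Minkowski space, with metric $dX_1^2+dX_2^2-dX_3^2$. Since
$w^2d\theta^2=d\rho^2/\rho$, it induces $g_1$. The relations
$X_1^2+X_2^2=4cT$ and $X_3^2=4\rho$ give a smooth left inverse, so $f$ embeds
the entire region $T>0$, $0<\rho<1$.

This embedding has a direct physical reading. The surface is ruled, and its
rulings are the isochores. The squared distance from the axis is proportional
to the thermal energy, and $X_3^2$ is proportional to the energy of
attraction. The tangent plane is spacelike at mechanically stable states, null
on the spinodal, and timelike at unstable states.

For $g_2=\rho\,g_1$ we apply the standard lift to the light cone,
\[
h=\sqrt\rho\,\Big(f,\ \frac{1-\langle f,f\rangle}{2},\
\frac{1+\langle f,f\rangle}{2}\Big),
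\]
where the fourth coordinate is spacelike and the fifth is timelike. The vector
in parentheses is null and induces $g_1$, so $h$ induces $g_2$. It is an
embedding because $h_4+h_5=\sqrt\rho$ allows one to recover $f$ smoothly.

\section*{5. Concluding remarks}

The Euclidean symmetry of the two Weinhold metrics characterizes the ideal gas
with constant heat capacity, and one local Killing field for each metric is
enough for this conclusion. Among the classical pair interactions of Theorem
2, only a pure hard core leaves any continuous symmetry, and only at fixed
$N$. The van der Waals gas has no isometry besides the identity. Processes
along Killing orbits, which motivated Ref.\ \cite{M}, are therefore not
available for this gas, nor for the Lennard-Jones or square-well gases.

Theorem 1 is specific to the energy representation. For monatomic hard spheres
$\partial_t$ is a Killing field of both Ruppeiner metrics, so the flatness
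assumed in Ref.\ \cite{RV} cannot be weakened in the same way.

Our results concern the states that are analytically connected to the dilute
gas, and say nothing about a separate solid phase. We have not determined the
discrete isometries for a general pair potential, nor whether the whole van
der Waals surface embeds smoothly and isometrically in Euclidean
$\mathbb R^3$.

\end{document}
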